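# Concentration inequalities and strong laws for the spectral radius of a random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the $n\times n$ corner of an infinite array of independent and identically distributed complex random variables. We prove that the spectral radius of $A_n/\sqrt n$ converges almost surely to the standard deviation of the entries if they are centered and square integrable, and that it is almost surely unbounded otherwise. This removes the fourth moment assumption of Bai and Yin [1986] and turns the weak law of Bordenave, Chafaï, and García-Zelada [2022] into a strong law. The result follows from a non-asymptotic, time-uniform concentration inequality and a matching lower bound. These also give necessary and sufficient conditions for Marcinkiewicz–Zygmund, distribution-uniform, and Baum–Katz-type laws for the spectral radius.

## 1 Introduction

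Let $(X_{ij})_{i,j\in\mathbb N}$ be independent and identically distributed (i.i.d.) copies of a complex random variable $X$, and let $A_n:=(X_{ij})_{i,j\le n}$. Suppose that $X$ has mean zero and variance $\sigma^2\in(0,\infty)$. The circular law of Tao and Vu [12] states that, with probability one, the empirical eigenvalue distribution of $A_n/\sqrt n$ converges to the uniform distribution on the disc $\{|z|\le\sigma\}$. The spectral radius $\rho(A_n)$ therefore satisfies
$$\liminf_{n\to\infty}\frac{\rho(A_n)}{\sqrt n}\ge\sigma\quad\text{almost surely.}\tag{1}$$
The circular law leaves room for a few eigenvalues far outside the disc. Improving on Geman [9], Bai and Yin [1] ruled these out when $\mathsf E|X|^4<\infty$, so that in this case
$$\lim_{n\to\infty}\frac{\rho(A_n)}{\sqrt n}=\sigma\quad\text{almost surely.}\tag{2}$$

Bordenave, Caputo, Chafaï, and Tikhomirov [4] conjectured that a second moment is enough to exclude outliers. They proved convergence in probability for symmetric entries with a moment of order larger than two. Bordenave, Chafaï, and García-Zelada [5] then proved convergence in probability under a second moment alone. To our knowledge, it has remained open whether the strong law (2) holds under the hypotheses of the circular law. We show that it does, and that these hypotheses are necessary.

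Our starting point is the approach of Ruf and Waudby-Smith [11] to strong laws for sums. They bound the probability of any deviation after time $m$ by a deterministic term plus a truncated moment. To do so they cut each summand at two levels, one tied to $m$ and one to the running index, and control the pieces uniformly in time. We prove an inequality of the same form for $\rho(A_n)$, using two such levels.

The main obstacle is the top piece. For sums, a union bound shows that it eventually disappears. Here, if $\mathsf E|X|^4=\infty$, then $A_n$ contains entries much larger than $\sqrt n$ infinitely often. We keep these entries and shrink them by a random diagonal similarity. The similarity is determined by the entries on a forest, and conditionally on the forest the remaining entries are independent and truncated. We then bound the conditional probability of an outlier by a power of the mass of the heaviest tree. A reverse supermartingale shows that these bounds are summable over geometric scales.

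Several ingredients have precedents. Combining a second moment bound on $\det(I-zA)$ with information on traces is the method of [5], and the role of heavy cycles was identified in [4]. Our count of walks is in the tradition of the trace method for sparse matrices. In particular, Benaych-Georges, Bordenave, and Knowles [3] bound the spectral radius of a single matrix with small centered entries and variances of order $1/n$. Diagonal scaling by maximal path products is classical; see Fiedler and Pták [8]. For reverse martingales of exchangeable arrays, see Eagleson and Weber [7].

### Notation and conventions

We write $[N]:=\{1,\dots,N\}$. For a square matrix $A$, we let $A[V]$ be its principal submatrix on $V$, with spectral radius zero if $V$ is empty. The sum of its principal $k\times k$ minors is $e_k(A)$, so that $\det(I-zA)=\sum_{k\ge0}(-z)^ke_k(A)$.

For $q\in(0,2]$, let $\mathcal P_q$ be the family of laws of i.i.d. arrays for which $\mathsf E|X|^q\le1$ and, if $q\ge1$, also $\mathsf EX=0$. Set $\gamma_2:=1$ and $\gamma_q:=0$ for $q<2$. Suppressing the dependence on $q$ and on the law $\mathsf P$, define
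$$\mathsf U(x):=\mathsf E\big[|X|^q\mathbf 1\{|X|^q\ge x\}\big],\qquad \Pi_m(x):=\mathsf P\Big[\sup_{n\ge m}\frac{\rho(A_n)}{n^{1/q}}\ge x\Big].$$

Permutations of $\mathbb N$ act on both indices of the array at once. Let $\mathcal I_N$ be the $\sigma$-field of events invariant under permutations of $[N]$. The $\sigma$-field $\bigcap_N\mathcal I_N$ is trivial by the Hewitt–Savage argument: approximate an event by one depending on $A_n$, and exchange $[n]$ with $n+[n]$. We call this fact the zero–one law. It applies to $\limsup_n\rho(A_n)/n^{1/q}$.

## 2 Concentration for the spectral radius

Our main inequality involves the law of the entries only through $\mathsf U$.

**Theorem 2.1** ($L^q$ concentration for the spectral radius). *Let $q\in(0,2]$, $\varepsilon>0$, and $r\ge2$. There are constants $c,C>0$, depending only on $(q,\varepsilon,r)$, such that for every $\mathsf P\in\mathcal P_q$ and $m\in\mathbb N$,*
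$$\mathsf P\Big[\sup_{n\ge m}\frac{\rho(A_n)}{n^{1/q}}\ge\gamma_q+\varepsilon\Big]\le C\big(m^{-r}+\mathsf U(\sqrt m)\big).\tag{3}$$
*If $\mathsf U(\sqrt m)\le c$, then moreover*
$$\Pi_m(\gamma_q+\varepsilon)\le C\big(m^{-r}+\mathsf U(cm)\big).\tag{4}$$

Sections 5 and 6 contain the proof. We make no attempt to optimize the constants. The case $q=2$ answers the question raised in the introduction.

**Corollary 2.2** (Strong law under a second moment). *If $\mathsf EX=0$ and $\sigma^2:=\mathsf E|X|^2<\infty$, then $\rho(A_n)/\sqrt n\to\sigma$ almost surely.*

*Proof.* The case $\sigma=0$ is trivial, so by scaling assume $\sigma=1$. By dominated convergence, the right-hand side of (3) tends to zero as $m\to\infty$. Hence $\limsup_n\rho(A_n)/\sqrt n\le1+\varepsilon$ almost surely for every $\varepsilon>0$. Now use (1). ∎

The same argument with $q<2$ covers entries of infinite variance.

**Corollary 2.3** (A Marcinkiewicz–Zygmund law). *Let $q\in(0,2)$. Suppose that $\mathsf E|X|^q<\infty$ and, if $q\ge1$, that $\mathsf EX=0$. Then $\rho(A_n)=o(n^{1/q})$ almost surely.*

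## 3 A matching lower bound and necessary conditions

The term $\mathsf U(cm)$ in (4) cannot be improved except in the constants. The next result requires no moment assumption.

**Theorem 3.1** (A time-uniform lower bound). *Let $q\in(0,2]$, $x>0$, and $y:=(17x)^q$. If $m\in\mathbb N$ satisfies $\mathsf P[|X|>xm^{1/q}]\le1/4$, then*
$$\Pi_m(x)\ge\frac1{64}\min\Big\{1,\frac{\mathsf U(4ym)}{y}\Big\}.$$

We use Hurwitz's $1/16$ theorem [10, Chapter VI]: if $f$ is holomorphic on the unit disc and vanishes at the origin and nowhere else, then its image contains $\{|w|<|f'(0)|/16\}$.

**Lemma 3.2.** *Let $n\ge2$, and let $A,\tilde A$ be $n\times n$ matrices that agree except for their last diagonal entries $a,\tilde a$. Let $B$ be their common principal submatrix on $[n-1]$. If $\rho(A),\rho(\tilde A),\rho(B)\le R$ for some $R>0$, then $|a-\tilde a|\le16R$.*

*Proof.* Assume $a\ne\tilde a$. On $|z|<1/R$, the function
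$$f(z):=\frac{\det(I-zA)}{\det(I-z\tilde A)}-1=(\tilde a-a)\,z\,\frac{\det(I-zB)}{\det(I-z\tilde A)}$$
is holomorphic, omits the value $-1$, and vanishes only at zero. Also $f'(0)=\tilde a-a$. Apply Hurwitz's theorem to $z\mapsto f(z/R)$. ∎

*Proof of Theorem 3.1.* We may assume $\Pi_m(x)\le1/4$. For $n>m$, obtain $\tilde A_n$ from $A_n$ by replacing $X_{nn}$ with an independent copy $\tilde X_n$. Define
$$J_n:=\{|X_{nn}|>17xn^{1/q}\},\qquad K_n:=\big\{\max(\rho(A_{n-1}),\rho(\tilde A_n),|\tilde X_n|)\le xn^{1/q}\big\}.$$
These two events are independent, and $\mathsf P[K_n]\ge1/4$. On $J_n\cap K_n$, Lemma 3.2 forces $\rho(A_n)>xn^{1/q}$.

For $m'>m$, put $Z:=\sum_{m<n\le m'}\mathbf 1_{J_n\cap K_n}$ and $\Sigma:=\sum_{m<n\le m'}\mathsf P[J_n]$. Then $\mathsf EZ\ge\Sigma/4$. Since the $J_n$ are independent, $\mathsf EZ^2\le\Sigma+\Sigma^2$. The Cauchy–Schwarz inequality gives
$$\Pi_m(x)\ge\mathsf P[Z>0]\ge\frac{\Sigma}{16(1+\Sigma)}\ge\frac{\Sigma\wedge1}{32}.$$
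As $m'\to\infty$, the sum $\Sigma$ increases to a limit that is at least $\mathsf E(|X|^q/y-m-1)_+\ge\mathsf U(4ym)/(2y)$. ∎

The following lemma shows that centering is needed as well.

**Lemma 3.3.** *If $\mathsf E|X|<\infty$ and $\mu:=\mathsf EX\neq0$, then $\limsup_n\rho(A_n)/n\ge|\mu|$ almost surely.*

*Proof.* For $n\ge k$ we have $e_k(A_n)/\binom nk=\mathsf E[\det A_k\mid\mathcal I_n]$. By reverse martingale convergence and the zero–one law, this converges in $L^1$ to $\mathsf E\det A_k$. The limit equals $\mu$ for $k=1$ and zero for $k\ge2$.

Given $\eta>0$, write $X=X'+X''$ with $|X'|\le L$ and $\mathsf E|X''|\le\eta$, and split each row of $A_k$ accordingly. In a determinant with $i$ bounded rows, expand along the other $k-i$ rows and apply Hadamard's inequality to the remaining minors. This gives
$$\frac{\mathsf E|e_k(A_n)|}{n^k}\le\frac{\mathsf E|\det A_k|}{k!}\le\sum_{i=0}^k\binom ki\eta^{k-i}\frac{(L\sqrt i)^i}{i!}\le C_{\eta,L}(2\eta)^k.$$
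As $\eta$ is arbitrary, dominated convergence shows that $\det(I-zA_n/n)\to1-\mu z$ locally uniformly on $\mathbb C$, in probability. Pass to an almost surely convergent subsequence and apply Rouché's theorem near $1/\mu$. ∎

**Corollary 3.4** (Necessity of the moment conditions). *If the hypotheses of Corollary 2.2 fail, then $\limsup_n\rho(A_n)/\sqrt n=\infty$ almost surely. If those of Corollary 2.3 fail, then $\limsup_n\rho(A_n)/n^{1/q}>0$ almost surely.*

*Proof.* Let $q\in(0,2]$. If $\mathsf E|X|^q=\infty$, then $\mathsf U\equiv\infty$, and Theorem 3.1 gives $\lim_m\Pi_m(x)\ge1/64$ for every $x>0$. By the zero–one law, $\limsup_n\rho(A_n)/n^{1/q}=\infty$ almost surely. In the remaining case $q\ge1$ and $X$ is integrable with nonzero mean, so Lemma 3.3 applies. ∎

## 4 Applications to uniform, Baum–Katz-type, and pathwise laws

The constants in Theorems 2.1 and 3.1 do not depend on the law. We can therefore characterize uniformity in the sense of Chung [6].

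**Corollary 4.1** (A distribution-uniform law). *Let $\mathcal P\subset\mathcal P_q$ and $\varepsilon>0$. Then*
$$\lim_{m\to\infty}\sup_{\mathsf P\in\mathcal P}\Pi_m(\gamma_q+\varepsilon)=0\quad\text{if and only if}\quad\lim_{x\to\infty}\sup_{\mathsf P\in\mathcal P}\mathsf U(x)=0.$$

*Proof.* Sufficiency follows from (3). Necessity follows from Theorem 3.1, whose hypothesis holds throughout $\mathcal P_q$ once $m\ge4(\gamma_q+\varepsilon)^{-q}$. ∎

The two theorems also determine rates of the kind studied by Baum and Katz [2] for sums.

**Proposition 4.2** (A Baum–Katz-type law). *Let $\mathsf P\in\mathcal P_q$, $\varepsilon>0$, and $\alpha\ge0$. The series $\sum_m m^{\alpha-1}\Pi_m(\gamma_q+\varepsilon)$ converges if and only if*
$$\mathsf E|X|^{q(1+\alpha)}<\infty\quad(\alpha>0),\qquad\qquad\mathsf E\big[|X|^q\log(1+|X|)\big]<\infty\quad(\alpha=0).$$

*Proof.* For every $a>0$,
$$\sum_m m^{\alpha-1}\mathsf U(am)=\mathsf E\Big[|X|^q\sum_{m\le|X|^q/a}m^{\alpha-1}\Big],$$
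which is finite exactly under the stated condition. For all large $m$ we may apply Theorem 3.1, and also (4) with $r=\alpha+2$. ∎

The case $q=2$, $\alpha=1$ identifies the role of the fourth moment. For centered entries of unit variance, the last $n$ with $\rho(A_n)\ge(1+\varepsilon)\sqrt n$ is almost surely finite. It has finite expectation if and only if $\mathsf E|X|^4<\infty$.

Finally, the construction of [11, Section 5] gives a pathwise version. Let $\mathcal P$ satisfy the conditions of Corollary 4.1. Choose $m_j\ge j$ with $\sup_{\mathsf P\in\mathcal P}\Pi_{m_j}(\gamma_q+1/j)\le2^{-j}$, and set
$$E_n:=\sum_{j\ge1}\mathbf 1\big\{\rho(A_k)\ge(\gamma_q+1/j)k^{1/q}\text{ for some }m_j\le k\le n\big\}.$$
Then $\mathsf E\sup_nE_n\le1$ under every $\mathsf P\in\mathcal P$, so $(E_n)$ is an $e$-process for $\mathcal P$. It diverges on every array for which $\limsup_n\rho(A_n)/n^{1/q}>\gamma_q$.

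## 5 A dimension-free inequality for matrices with small entries

A *forest* on $[N]$ is a map $\varphi$ from a subset of $[N]$ into $[N]$ with no periodic point. Indices where $\varphi$ is undefined are *roots*. Iterating $\varphi$ leads every index to a root. A root together with the indices that lead to it forms a *tree*. The pairs $(i,\varphi(i))$ are *forest edges*, and all other pairs in $[N]^2$ are *free edges*.

**Definition 5.1** (Tame matrices). A random $N\times N$ matrix $H$ is *$(\delta,\beta)$-tame* if its entries are independent and bounded in modulus by $\delta$, and there are a deterministic forest and numbers $p_1,\dots,p_N\ge0$ such that:

1. $H_{ij}$ is deterministic for each forest edge $(i,j)$;
2. $|\mathsf EH_{ij}|\le\delta p_j$ and $\mathsf E|H_{ij}|^2\le p_j$ for each free edge $(i,j)$;
3. $\sum_jp_j\le1+2\delta$, and $p(T):=\sum_{j\in T}p_j\le\beta$ for each tree $T$.

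Let $\xi_1,\dots,\xi_N$ be i.i.d. uniform on $[0,1]$ and independent of the matrix, and put $V_t:=\{i:\xi_i\le t\}$.

**Proposition 5.2.** *For $\theta>1$ and $r\ge2$, there is $\delta_0\in(0,1/100]$ with the following property. For each $\delta\in(0,\delta_0]$ there is $C=C(\theta,r,\delta)$ such that, for all $\beta>0$, every $(\delta,\beta)$-tame matrix of any size satisfies*
$$\mathsf P\big[\rho(H[V_t])>\theta^5\text{ for some }t\in[1-\delta,1]\big]\le C\beta^r.$$

*Proof.* Step I gives a deterministic criterion in terms of minors and traces. Steps II and III bound these quantities, and Step IV makes the bounds uniform in $t$. Throughout, $\delta\le1/100$.

### Step I: A criterion for the absence of outliers.

**Lemma 5.3.** *For $\theta>1$ there is $\kappa>0$ with the following property. Let $M\ge2$, and let $K\ge\kappa\log M$ be an integer. If a matrix $A$ satisfies $|e_k(A)|\le M\theta^k$ for all $k\ge1$ and $|\operatorname{tr}A^k|\le M\theta^k$ for $1\le k\le K$, then $\rho(A)\le\theta^5$.*

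*Proof.* Here $C$ depends only on $\theta$ and may change from line to line. Let $Q(z):=\det(I-zA)$, so that $|Q|\le CM$ on $|z|\le\theta^{-2}$. Let $z_1,\dots,z_\nu$ be its zeros in $|z|\le\theta^{-3}$, with multiplicity. Jensen's formula gives $\nu\le C\log M$.

Put $\tilde Q(z):=Q(z)/\prod_i(1-z/z_i)$. On $|z|=\theta^{-2}$ we have $|1-z/z_i|\ge\theta-1$, so $|\tilde Q|\le M^C$ on and inside that circle. Moreover, $\tilde Q(0)=1$ and $\tilde Q$ has no zero in $|z|\le\theta^{-3}$. Harnack's inequality for $C\log M-\log|\tilde Q|$ yields $|\tilde Q|\ge M^{-C}$ on $|z|\le\theta^{-4}$.

For each $i$, the average of $\log\big|x-|z_i|\big|$ over $x\in[\theta^{-5},\theta^{-4}]$ is at least $-C$. Hence some $x$ in this interval satisfies $\prod_i\big|x-|z_i|\big|\ge e^{-C\nu}$. Since $|z_i|\le1$, it follows that
$$|Q(z)|\ge M^{-C}\quad\text{for }|z|=x.$$

Let $S(z):=\sum_{k=1}^Kz^k\operatorname{tr}A^k$. By Newton's identities, the coefficients of $zQ'+QS$ vanish up to order $K$. Its $n$th coefficient has modulus at most $2nM^2\theta^n$. Thus $|zQ'+QS|\le CM^2\theta^{-K}$ on $|z|=x$. For $\kappa$ large enough, this gives $|zQ'/Q+S|<1$ on that circle.

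The mean of $zQ'/Q+S$ over the circle is the number of zeros of $Q$ inside it. There are therefore none, and $\rho(A)\le1/x\le\theta^5$. ∎

### Step II: Second moments of the sums of principal minors.

We claim that every $(\delta,\beta)$-tame matrix satisfies
$$\mathsf E|e_k(H)|^2\le3\delta^{-1}e^{10\delta k},\qquad k\ge1.\tag{5}$$

Write $\bar H:=\mathsf EH$ and $\tilde H:=H-\bar H$. Let $|z|=e^{-5\delta}$ and $D:=I-z\bar H$. The rows of $\bar H$ have $\ell^1$ norm at most $3\delta$, so those of $D^{-1}$ have $\ell^1$ norm at most $(1-3\delta)^{-1}$.

Every closed walk uses a free edge. Rotating the walk so that such an edge comes last gives
$$|\operatorname{tr}\bar H^k|\le k\sum_j\delta p_j(3\delta)^{k-1}\le k(3\delta)^k.$$
The power series for $\log\det D$ now shows that $|\det D|^2\le e$.

Expand the determinant of a sum and use Jacobi's formula for complementary minors:
$$\det(I-zH)=\det D\sum_{k\ge0}\ \sum_{|J|=|J'|=k}\pm z^k\det\tilde H_{J',J}\,\det(D^{-1})_{J,J'}.$$
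Products of the independent centered entries of $\tilde H$ over distinct sets of edges are orthogonal. Hence the summands are orthogonal, and $\mathsf E|\det\tilde H_{J',J}|^2\le k!\prod_{j\in J}p_j$. With $G:=\operatorname{diag}(\sqrt{p_j})D^{-1}$, the Cauchy–Binet formula gives
$$\mathsf E|\det(I-zH)|^2\le e\sum_{k\ge0}|z|^{2k}k!\,e_k(GG^*)\le e\sum_{k\ge0}\big(|z|^2\operatorname{tr}GG^*\big)^k.$$
Since $\operatorname{tr}GG^*\le(1+2\delta)(1-3\delta)^{-2}\le e^{9\delta}$, the right-hand side is at most $e/(1-e^{-\delta})\le3/\delta$. Parseval's identity on the circle $|z|=e^{-5\delta}$ proves (5).

### Step III: Second moments of sums over closed walks.

For a closed walk $\omega=(i_0,\dots,i_k=i_0)$, put $H(\omega):=\prod_{l=1}^kH_{i_{l-1}i_l}$. We claim that every deterministic family $\mathcal W$ of closed walks of length $k$ satisfies
$$\mathsf E\Big|\sum_{\omega\in\mathcal W}H(\omega)\Big|^2\le2(2k)^9e^{8\delta k},\quad\text{provided that }(2k)^{13}e^{2\delta k}\beta\le\tfrac12.\tag{6}$$

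It suffices to bound the sum of $|\mathsf EH(\omega)\overline{H(\omega')}|$ over all pairs of closed walks of length $k$. Run $\omega$ and then $\omega'$. Call a step a *repeat* if it uses a free edge that has already been used at least twice. By tameness,
$$|\mathsf EH(\omega)\overline{H(\omega')}|\le\delta^{\#\text{forest steps}}\,\delta^{\#\text{repeats}}\prod_{(i,j)}p_j,\tag{7}$$
where the product is over the distinct free edges used.

Form a directed multigraph $\Gamma$ whose vertices are the trees visited. It has one edge for each distinct free edge $(i,j)$ used, leading from the tree of $i$ to the tree of $j$. Deleting the forest steps leaves two nonempty closed walks that cover $\Gamma$. Hence all in-degrees $d^-$ and out-degrees $d^+$ are positive, and
$$\chi:=\#\text{edges}-\#\text{vertices}=\sum_v(d^+(v)-1)=\sum_v(d^-(v)-1)\in\{0,\dots,2k-1\}.$$

The four pieces of data below determine $(\omega,\omega')$. Indeed, they give the position after each free step, forest steps are deterministic, and each walk is closed and has a free step. We sum (7) over these data for fixed $\chi$.

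*(a) The times of the forest steps.* With a factor $\delta$ for each such step, these contribute at most $(1+\delta)^{2k}$. They fix the lengths of the two walks in $\Gamma$.

*(b) The isomorphism class of $\Gamma$ with its two starting vertices.* Call a vertex *special* if it is a starting vertex or has $d^+\ge2$ or $d^-\ge2$. The number $u$ of special vertices is at most $\min\{2\chi+2,2k\}$. Cutting at them decomposes $\Gamma$ into $u+\chi\le3\chi+2$ directed paths with disjoint interiors. Each path is described by its endpoints and length, in at most $(2k)^3$ ways. Including the choices of $u$ and of the starting vertices, there are at most $(2k)^{9\chi+9}$ classes. Fix a representative of each.

*(c) The two walks in this representative.* For each step, record whether it is a repeat and, if so, which of at most $\chi+1$ outgoing edges it takes. With a factor $\delta$ for each repeat, these records contribute at most $(1+\delta(\chi+1))^{2k}$.

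A step that is not a repeat involves a choice only if it leaves a vertex with $d^+\ge2$. At most $2\chi$ edges leave such vertices, so there are at most $4\chi$ such steps. Listing their choices in order contributes at most $(2k)^{4\chi}$.

*(d) The terminal index $j\in[N]$ of each edge of $\Gamma$.* Edges entering the same vertex of $\Gamma$ have their terminal indices in the same tree. Hence the sum of $\prod p_j$ over these choices is at most
$$\prod_{v\in\Gamma}\sum_Tp(T)^{d^-(v)}\le(1+2\delta)^{2k}\beta^\chi.$$

Multiplying the four bounds and summing over $\chi$ gives at most
$$(2k)^9e^{8\delta k}\sum_{\chi\ge0}\big((2k)^{13}e^{2\delta k}\beta\big)^\chi,$$
which proves (6).

### Step IV: Uniformity in $t$.

Choose $\delta_0\le1/100$ with $e^{14\delta_0}\le\theta$ and $4\delta_0\kappa r\le1$, and let $\delta\le\delta_0$. Set $M:=\beta^{-r}$ and $K:=\lceil\kappa\log M\rceil$. By enlarging $C$, we may assume that $\beta$ is below a small constant depending on $(\theta,r)$. Then $M\ge2$. Since $e^{2\delta K}\le e^{2\delta}\beta^{-1/2}$, the proviso in (6) holds for all $k\le K$.

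Consider a process
$$Z_t=\sum_{J\subset[N],\,|J|=v}\zeta_J\mathbf 1\{J\subset V_t\},$$
where the $\zeta_J$ are bounded functions of $H$. Given $H$ and $(V_u)_{u\ge t}$, each element of $V_t$ belongs to $V_{t'}$ independently with probability $t'/t$, for $t'<t$. Thus $t^{-v}Z_t$ is a martingale as $t$ decreases. Doob's inequality yields
$$\mathsf E\sup_{1-\delta\le t\le1}|Z_t|^2\le4e^{3\delta v}\,\mathsf E|Z_{1-\delta}|^2.$$

The process $e_k(H[V_t])$ has this form with $v=k$. Grouping walks by their number of distinct indices writes $\operatorname{tr}H[V_t]^k$ as a sum of $k$ such processes. Conditionally on $V_{1-\delta}$ we may apply (5) and (6), since setting rows and columns to zero preserves tameness. We obtain
$$\mathsf E\sup_t|e_k(H[V_t])|^2\le C\theta^k\quad(k\ge1),\qquad\mathsf E\sup_t|\operatorname{tr}H[V_t]^k|^2\le C\theta^k\quad(1\le k\le K).$$
By Markov's inequality, the hypotheses of Lemma 5.3 hold for all $t\in[1-\delta,1]$ outside an event of probability at most $CM^{-2}\sum_k\theta^{-k}\le C\beta^r$. This proves Proposition 5.2. ∎

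## 6 Proof of Theorem 2.1

It suffices to prove (4). Indeed, (3) follows from (4) when $\mathsf U(\sqrt m)\le c$ and $m\ge c^{-2}$, and it is trivial otherwise after enlarging $C$.

Assume without loss of generality that $\varepsilon\le1$. Put $s:=1$ if $q=2$ and $s:=\varepsilon/4$ if $q<2$. Fix $\theta>1$ with $s\theta^6<\gamma_q+\varepsilon$. Take $\delta\le\delta_0$ as in Proposition 5.2, small enough that $(1-\delta/2)^{-1/q}\le\theta$. Then choose $\Lambda\ge1$ such that
$$\Lambda^{-1/q}\le s\delta,\qquad\Lambda^{1-2/q}\le s^2,\qquad\text{and, if }q<1,\quad2\Lambda^{1-1/q}\le s\delta.\tag{8}$$
Set $c:=(8\Lambda)^{-4}$ and suppose that $\mathsf U(\sqrt m)\le c$. We may assume $m\ge\max\{\Lambda^6,4\Lambda/\delta\}$, since smaller $m$ are covered by the term $Cm^{-r}$.

Let $\mathcal N$ be the set of scales $N_0:=m$ and $N_{k+1}:=\lceil(1+\delta/4)N_k\rceil$. The intervals $[(1-\delta/2)N,N]$ with $N\in\mathcal N$ cover $[m,\infty)$. Geometric growth gives
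$$\sum_{N\in\mathcal N}N^\ell\,\mathbf 1\{N^\ell\le y\}\le\frac{8y}\delta,\qquad\ell\in\mathbb N,\ y\ge0.\tag{9}$$
By the choice of $\theta$ and $\delta$, we have $\Pi_m(\gamma_q+\varepsilon)\le\mathsf P[\bigcup_{N\in\mathcal N}B_N]$, where
$$B_N:=\big\{\rho(A_n)>s\theta^5N^{1/q}\text{ for some }n\in[(1-\delta/2)N,N]\big\}.$$

### Step I: Time-uniform control of heavy paths and cycles.

In this section paths and cycles are directed, simple, and have at least one edge. A loop counts as a cycle. At scale $N\in\mathcal N$, give the edge $(i,j)\in[N]^2$ the weight
$$b_{ij}:=\Lambda|X_{ij}|^q/N.$$
The weight of a walk is the product of its edge weights.

Call a path or cycle with $\ell$ edges *marked* if at least one of its edges has $|X_{ij}|^q\ge m/\Lambda$ and at least $\ell/4$ of them have $|X_{ij}|^q\ge\sqrt m$. This notion does not depend on $N$. We will use the following observation.

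> $(\ast)$ If $b_{ij}\le N$ for all $i,j\le N$, then every path or cycle in $[N]$ of weight at least one is marked.

To see this, note that some edge has $b_{ij}\ge1$, and so $|X_{ij}|^q\ge m/\Lambda$. An edge with $|X_{ij}|^q<\sqrt m$ has $b_{ij}\le\Lambda N^{-1/2}\le N^{-1/3}$. If $l$ of the $\ell$ edges are not of this kind, then $1\le N^{l-(\ell-l)/3}$, whence $l\ge\ell/4$.

For a path or cycle $\omega$, let
$$f(\omega):=\mathbf 1\{\omega\text{ is marked}\}\prod_{(i,j)\in\omega}\Lambda|X_{ij}|^q.$$
The law of $f(\omega)$ depends only on the number $\ell$ of edges. Denote its mean by $w_\ell$. Choosing one edge at the level $m/\Lambda$ and $\lceil\ell/4\rceil-1$ further edges at the level $\sqrt m$, we find
$$w_\ell\le\Lambda^\ell\,\ell\,2^\ell\,\mathsf U(m/\Lambda)\,c^{\lceil\ell/4\rceil-1}\le c^{-1}2^{-\ell}\,\mathsf U(m/\Lambda).$$
Since $c\le1/\Lambda$, it follows that
$$W:=\sum_{\ell\ge1}w_\ell\le c^{-1}\mathsf U(cm).\tag{10}$$

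Let $R_{N,v}$ be the total weight, at scale $N$, of the marked paths in $[N]$ that end at $v$. Put
$$R_N^*:=1\wedge\max_{v\le N}\frac{R_{N,v}}N.$$
Let $G_N$ be the event that no marked cycle in $[N]$ has weight at least one and that $N^{-1}\sum_{v\le N}R_{N,v}\le\delta/(2\Lambda)$.

**Lemma 6.1.** *We have*
$$\mathsf P\Big[\bigcup_{N\in\mathcal N}G_N^c\Big]\le\frac{10\Lambda W}\delta\qquad\text{and}\qquad\sum_{N\in\mathcal N}\mathsf E\big[(R_N^*)^2\big]\le\frac{16W}\delta.$$

*Proof.* Let $\omega_\ell$ be the path $(\ell+1,\ell,\dots,1)$. By a union bound and (9), the probability that the condition on cycles fails at some scale is at most
$$\sum_{\ell\ge1}\sum_{N\in\mathcal N}N^\ell\,\mathsf P[f(\omega_\ell)\ge N^\ell]\le8W/\delta.$$

Let $\mathcal I_N'$ be the $\sigma$-field of events invariant under the permutations of $[N]$ that fix $1$. Define
$$Y_N:=\sum_{\ell=1}^{N-1}\mathsf E[f(\omega_\ell)\mid\mathcal I_N],\qquad Y_N':=\sum_{\ell=1}^{N-1}\mathsf E[f(\omega_\ell)\mid\mathcal I_N'].$$
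Both families of $\sigma$-fields decrease in $N$. Run backwards from any finite horizon, both processes are therefore nonnegative supermartingales with mean at most $W$.

The $\ell$th term of $Y_N$ is the average of $f$ over the paths in $[N]$ with $\ell$ edges, of which there are at most $N^{\ell+1}$. The $\ell$th term of $Y_N'$ is the average over those that end at $1$, of which there are at most $N^\ell$. Thus
$$\frac1N\sum_{v\le N}R_{N,v}\le Y_N,\qquad R_{N,1}\le Y_N'.$$
Ville's inequality gives $\mathsf P[\sup_NY_N>\delta/(2\Lambda)]\le2\Lambda W/\delta$. This proves the first assertion.

For the second, fix $t>0$ and a horizon $\bar N$. Let $\nu$ be the largest $N\in\mathcal N$ with $N\le\bar N$ and $Y_N'>tN$, if there is one. This is a stopping time for the reversed process. By (9),
$$\sum_{N\in\mathcal N,\,N\le\bar N}N\,\mathbf 1\{Y_N'>tN\}\le\frac{8\nu}{\delta}\le\frac{8Y_\nu'}{\delta t}$$
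when $\nu$ exists, and the sum is zero otherwise. Apply optional stopping and let $\bar N\to\infty$. Together with a union bound over $v$, this gives
$$\sum_{N\in\mathcal N}\mathsf P[R_N^*>t]\le\sum_{N\in\mathcal N}N\,\mathsf P[Y_N'>tN]\le\frac{8W}{\delta t}.$$
Multiply by $2t$ and integrate over $(0,1)$. ∎

### Step II: Decomposition according to a forest.

Fix $N\in\mathcal N$. Given a forest $\varphi$ on $[N]$, define $h_i:=1$ at its roots and $h_i:=b_{i\varphi(i)}h_{\varphi(i)}$ elsewhere. These numbers depend only on the entries on the forest edges. Let $F_\varphi$ be the event that:

- **(F1)** $h_i>1$ for every non-root $i$, and $N^{-1}\sum_{i\text{ non-root}}h_i\le\delta/(2\Lambda)$;
- **(F2)** $b_{ij}h_j\le h_i$ for every free edge $(i,j)$, with strict inequality if $i$ is a non-root and $j<\varphi(i)$.

*The events $F_\varphi$ are disjoint.* On $F_\varphi$, a walk from $i$ to $j$ has weight at most $h_i/h_j\le h_i$, and following $\varphi$ to the root attains $h_i$. So $h_i$ is the maximal weight of a walk starting at $i$, where the empty walk has weight one. This description does not involve $\varphi$. It determines $\varphi$, because the roots are the indices with $h_i=1$, and $\varphi(i)$ is the least $j$ with $b_{ij}h_j=h_i$.

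*The events $F_\varphi$ cover $G_N$.* On $G_N$ all $b_{ij}$ are at most $N$. Otherwise the edge $(i,j)$ would be a marked loop of weight above one, or a marked path making $R_{N,j}>N$. By $(\ast)$, every cycle then has weight less than one. Hence the maximal weight $h_i$ of a walk from $i$ is finite and attained, and
$$h_i=1\vee\max_jb_{ij}h_j.$$
When $h_i>1$, let $\varphi(i)$ be the least maximizing $j$. A periodic orbit of $\varphi$ would be a cycle of weight one, so $\varphi$ is a forest, and (F2) holds.

The path from a non-root $j$ to its root has weight $h_j>1$, so it is marked by $(\ast)$. For the tree $T$ with root $v$, this gives
$$\sum_{j\in T\setminus\{v\}}h_j\le R_{N,v}.\tag{11}$$
Summing over the trees proves (F1).

Inequality (11) holds on all of $F_\varphi$, and not only on its intersection with $G_N$. Indeed, (F1) and (F2) give $b_{ij}\le h_i\le N$, so $(\ast)$ applies there too.

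### Step III: The conjugated matrix is conditionally tame.

Condition on the entries on the forest edges of $\varphi$, with values satisfying (F1), and then on $F_\varphi$. Write $\mathsf E'$ for the resulting expectation, and set
$$u_{ij}:=\frac{h_j}{Nh_i},\qquad\tau_{ij}:=\frac1{\Lambda u_{ij}},\qquad H_{ij}:=s^{-1}u_{ij}^{1/q}X_{ij}.$$
The matrix $H$ is conjugate to $A_N/(sN^{1/q})$ by a diagonal matrix. Consequently
$$\rho(A_N[V])=sN^{1/q}\rho(H[V])\quad\text{for every }V\subset[N].\tag{12}$$

Condition (F2) constrains each free entry separately. The free entries therefore remain independent. Each has the law of $X$ conditioned on $|X|^q\le\tau_{ij}$, or on $|X|^q<\tau_{ij}$. By Markov's inequality, (F1), and $N\ge4\Lambda/\delta$, this conditioning event has probability at least
$$1-\Lambda h_j/N\ge1-\delta/2\ge(1+\delta)^{-1}.$$

All entries, including those on the forest edges, satisfy $|H_{ij}|\le s^{-1}\Lambda^{-1/q}\le\delta$. For a free edge, (8) gives
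$$\mathsf E'|H_{ij}|^2\le(1+\delta)s^{-2}u_{ij}^{2/q}\tau_{ij}^{2/q-1}=(1+\delta)s^{-2}\Lambda^{1-2/q}u_{ij}\le(1+\delta)\frac{h_j}N.$$
If $q<1$, then similarly
$$|\mathsf E'H_{ij}|\le2s^{-1}\Lambda^{1-1/q}u_{ij}\le\delta\frac{h_j}N.$$
If $q\ge1$, we use $\mathsf EX=0$ to express the truncated mean through the discarded tail:
$$|\mathsf E'H_{ij}|\le2s^{-1}u_{ij}^{1/q}\tau_{ij}^{1/q-1}\mathsf U(\tau_{ij})\le2\delta\Lambda\,\mathsf U(\tau_{ij})\frac{h_j}N.$$
We always have $\mathsf U(\tau_{ij})\le1$. If $j$ is a root, then $\tau_{ij}\ge N/\Lambda\ge\sqrt m$, and so $2\Lambda\mathsf U(\tau_{ij})\le2\Lambda c\le1$.

The moment bounds in Definition 5.1 thus hold with
$$p_j:=\frac{1+\delta}N\ \text{ for roots},\qquad p_j:=\frac{2\Lambda h_j}N\ \text{ for non-roots}.$$
By (F1), $\sum_jp_j\le1+2\delta$. Hence $H$ is conditionally $(\delta,\beta_\varphi)$-tame, where $\beta_\varphi:=\max_Tp(T)$ depends only on the entries on the forest edges. By (11) and (F1),
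$$\beta_\varphi\le\frac2N+2\Lambda R_N^*\quad\text{on }F_\varphi.\tag{13}$$

### Step IV: Summation over the scales.

Take the labels $\xi_1,\dots,\xi_N$ of Section 5 independent of the array, and define
$$B_N':=\big\{\rho(A_N[V_t])>s\theta^5N^{1/q}\text{ for some }t\in[1-\delta,1]\big\}.$$
By Step III and (12), Proposition 5.2 bounds the conditional probability of $B_N'$ by $C\beta_\varphi^r$. The events $F_\varphi$ are disjoint and cover $G_N$. Using (13), $r\ge2$, and $R_N^*\le1$, we obtain
$$\mathsf P[B_N'\cap G_N]\le C\sum_\varphi\mathsf E\big[\beta_\varphi^r\mathbf 1_{F_\varphi}\big]\le C\Big(N^{-r}+\mathsf E\big[(R_N^*)^2\big]\Big).\tag{14}$$

It remains to pass from random submatrices to corners. Relabel $[N]$ in increasing order of the $\xi_i$. The relabeled matrix has the law of $A_N$ and is independent of the labels. The event $G_N$ is unaffected by relabeling.

If $|V_{1-\delta}|\le(1-\delta/2)N$, then the matrices $A_N[V_t]$, $t\in[1-\delta,1]$, include, up to relabeling, all corners of the new matrix with sizes in $[(1-\delta/2)N,N]$. By Markov's inequality, this condition on the labels has probability at least
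$$1-\frac{1-\delta}{1-\delta/2}\ge\frac\delta2.$$
It follows that
$$\mathsf P[B_N\cap G_N]\le\frac2\delta\,\mathsf P[B_N'\cap G_N].\tag{15}$$

Combining (14), (15), and Lemma 6.1 yields
$$\Pi_m(\gamma_q+\varepsilon)\le\mathsf P\Big[\bigcup_{N\in\mathcal N}G_N^c\Big]+C\sum_{N\in\mathcal N}\Big(N^{-r}+\mathsf E\big[(R_N^*)^2\big]\Big)\le C\big(m^{-r}+W\big),$$
where all constants depend only on $(q,\varepsilon,r)$. In view of (10), this proves (4), and with it Theorem 2.1. ∎
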